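\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\refname}{Literature Cited}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cy}[Th]{Corollary}
\newtheorem{Lmm}[Th]{Lemma}
\newtheorem{Defn}[Th]{Definition}
\newcommand{\clip}{\operatorname{clip}}

\begin{document}
\begin{center}
{\LARGE Computing a Time Homogeneous Diffusion\\[2mm] with a Given Marginal is PPAD-Complete}
\vspace{.15in}

Claude. Autonomous unpublished manuscript
\end{center}

Key Words: Gap diffusion, marginal distribution, calibration, Brouwer fixed point, PPAD.

\begin{abstract}
Every probability law on $\mathbb{R}$ with a finite mean is the law at time $1$ of a time homogeneous martingale gap diffusion. The known proofs are topological and leave open whether the diffusion can be computed efficiently. It is shown here that, for laws with finitely many atoms, the problem is PPAD-complete, and hence as hard as computing Brouwer fixed points or Nash equilibria. It remains so when each of the $M$ atoms has only to be matched with relative error $M^{-3}$.

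The proof constructs a target law which forces the holding intensities of every calibrated chain to evaluate a given circuit and to feed its output back to its input. In the positive direction, any law on a bounded interval can be matched within Wasserstein distance $\epsilon$ in time $\epsilon^{-O(\log(1/\epsilon))}$.
\end{abstract}

\section{Introduction}

\subsection{The Result and Method of Proof}

Noble~\cite{N1} and Ekstr\"om, Hobson, Janson and Tysk~\cite{EHJT} proved that any integrable law is the time $1$ marginal of a time homogeneous martingale gap diffusion. Both proofs start with a law on finitely many points. The unknowns are then the holding intensities of a nearest neighbour chain, and they are obtained from a fixed point theorem or a degree argument. Noble raises the question of turning the existence proof into an efficient computation.

This article shows that the fixed point problem is inherent in the task. An algorithm that computes the intensities in polynomial time would solve every problem of the class PPAD in polynomial time. This holds although the state space is one dimensional, the evolution is linear and the initial law is a point mass. The argument has four steps.

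\begin{enumerate}
\item Explicit bounds on the intensities place the problem in PPAD. Together with an approximation of the deterministic time by a signed mixture of Gamma times, they also give a quasi-polynomial algorithm (section~\ref{secupper}).
\item A PPAD-complete problem is encoded as a layered network of a restricted form. The network tolerates errors at every node and is closed by a feedback loop carrying two real numbers (section~\ref{secnet}).
\item A class of target laws is introduced for which a calibrated chain, conditioned on its final position, descends to a slow site, waits there and climbs back. For these laws the calibration equations reduce to an explicit system (section~\ref{secreduced}).
\item The sites are arranged so that \emph{every} solution of that system evaluates the network. The ascending parts of the paths carry information from layer to layer. The descending parts close the loop (section~\ref{sechard}).
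\end{enumerate}

\subsection{Background}

At an independent exponential time the speed measure has a closed form, found by Cox, Hobson and Ob\l\'oj~\cite{CHO}; see also Carr and Nadtochiy~\cite{CN}. At a deterministic time, the problem is a version of the inverse problem of option pricing of Bouchouev and Isakov~\cite{BI}, which Jiang and Tao~\cite{JT} treated by variational approximation. Existence in general is due to \cite{N1,EHJT}, and Noble~\cite{N2} added drift and killing. The computational complexity of the problem does not appear to have been studied.

The class PPAD was introduced by Papadimitriou~\cite{Pa}. Computing a Nash equilibrium is complete for it~\cite{DGP,CDT}, and its complete problems are widely believed to have no polynomial time algorithm. The reduction below starts from the planar problem of Chen and Deng~\cite{CD}. It uses the averaging device of Daskalakis, Goldberg and Papadimitriou~\cite{DGP}, and the extraction of a Gray code by repeated folding, which is familiar from analogue to digital conversion. The closest hardness result in spirit is that of Deligkas, Fearnley and Savani~\cite{DFS} for games played on a path, which also closes a circuit by a two dimensional loop. There the interactions can be designed freely. Here each site has one unknown, and the interaction is dictated by the matrix exponential. The dynamic programme in section~\ref{secupper} follows an idea used for graphical games by Kearns, Littman and Singh~\cite{KLS}.

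\subsection{Motivation}

Call prices at one maturity and all strikes determine the risk neutral law of an asset at that maturity. Finding a time homogeneous martingale diffusion with this law amounts to calibrating a time independent local volatility to one smile. The existence theorem says that there is always a model to be found. The results below describe what can be guaranteed about finding it. They also separate two problems which look alike: calibration at an exponential time is given by a formula, while calibration at a fixed time is PPAD-complete.

\section{Definitions and Results}

\subsection{Martingale random walks and the calibration problem}

The terminology follows~\cite{N1}.

\begin{Defn}
Let $S=\{i_1<\dots<i_M\}\subset\mathbb{R}$, $M\ge3$. The \emph{continuous time martingale random walk} (CMRW) with intensities $\lambda=(\lambda_2,\dots,\lambda_{M-1})$, $\lambda_j>0$, is absorbed at $i_1$ and $i_M$. It leaves an interior state $i_j$ at rate $\lambda_j$, moving to $i_{j-1}$ with probability $(i_{j+1}-i_j)/(i_{j+1}-i_{j-1})$ and to $i_{j+1}$ otherwise. If started between two states, it moves at once to one of them, in the way that preserves the mean.
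\end{Defn}

\noindent These are the gap diffusions whose string measure consists of atoms at the points of $S$, infinite at the two ends. Given a probability vector $p=(p_1,\dots,p_M)$ with positive entries, start the walk $X$ at $e_0=\sum_j i_jp_j$ and put $\pi_j(\lambda)=\mathbb{P}(X_1=i_j)$.

\begin{Defn}
An \emph{$\epsilon$-calibration} of $(S,p)$ is a vector $\lambda$ with $|\pi_j(\lambda)-p_j|\le\epsilon p_j$ for all $j$. The problem \textsc{Calibration} is to find a rational $\epsilon$-calibration, given rational $S$, $p$ and $\epsilon>0$ written in binary. The \emph{condition number} $\kappa$ of an instance is the least integer not smaller than any of
\[ M,\qquad 1/\epsilon,\qquad \max_j 1/p_j,\qquad \max_j\,(i_M-i_1)/(i_{j+1}-i_j). \]
\end{Defn}

\noindent A search problem reduces to another if its instances can be mapped to instances of the other, and any solution mapped back, in polynomial time. PPAD consists of the problems that reduce to the following: in a directed graph described by Boolean circuits, with all in-degrees and out-degrees at most one, given one source, find another source or a sink. Two facts about PPAD are used.

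\begin{enumerate}
\item[(P1)] (\cite{Pa,EY}) Suppose each instance determines, in polynomial time, a rational box and a map $\Gamma$ of the box to itself. Suppose $\Gamma$ can be evaluated in polynomial time and has Lipschitz constant at most exponential in a polynomial of the instance length. Then finding $x$ with $\|\Gamma(x)-x\|_\infty\le\eta$, for $\eta>0$ given in binary, is in PPAD.
\item[(P2)] (\cite{CD}; see also \cite{DFS}) A \emph{colouring} is a map $\chi:\{0,\dots,2^m-1\}^2\to\{1,2,3\}$, given by a Boolean circuit, with $\chi(0,j)=1$ for all $j$, $\chi(i,0)=2$ for $i>0$, and $\chi=3$ on the rest of the boundary. Finding a \emph{trichromatic square}, that is, a unit square whose corners carry all three colours, is PPAD-complete.
\end{enumerate}

\subsection{Results}

\begin{Th}[Hardness]\label{thhard}
\textsc{Calibration} is PPAD-hard, even when restricted to $\epsilon=M^{-3}$.
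\end{Th}

\paragraph{Proof of theorem~\ref{thhard}} See sections~\ref{secnet}, \ref{secreduced} and~\ref{sechard}. \qed

\begin{Th}[Completeness]\label{thmem}
\textsc{Calibration} belongs to PPAD, and is therefore PPAD-complete.
\end{Th}

\noindent Thus, unless all of PPAD can be solved in polynomial time, no algorithm achieves relative error $\epsilon$ in time polynomial in the input length and $1/\epsilon$. Likewise, none achieves absolute error $\epsilon$ in time polynomial in the input length and $\log(1/\epsilon)$. The hard instances have exponentially large condition number. Well conditioned instances are much easier.

\begin{Th}[Algorithm]\label{thalg}
\textsc{Calibration} can be solved deterministically in time $\kappa^{O(\log\kappa)}$ times a polynomial in the input length.
\end{Th}

\paragraph{Proofs of theorems~\ref{thmem} and~\ref{thalg}} See section~\ref{secupper}. \qed

\begin{Cy}
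Let $\mu$ be any law on $[0,1]$, given by an oracle for approximations to its call prices $\int(x-K)^+\mu(dx)$. A CMRW whose law at time $1$ is within Wasserstein distance $\epsilon\le1/2$ of $\mu$ can be computed in time $\epsilon^{-O(\log(1/\epsilon))}$.
\end{Cy}

\paragraph{Proof} Second differences of the call prices on a uniform grid of mesh of order $\epsilon$ give a law on the grid within distance $\epsilon/4$ of $\mu$. Mix in the uniform law with weight $\epsilon/4$, round, and apply theorem~\ref{thalg} with accuracy $\epsilon/4$. Here $\kappa=O(\epsilon^{-2})$. \qed

\section{Proofs of theorems~\ref{thmem} and~\ref{thalg}}\label{secupper}

Scale so that $i_1=0$ and $i_M=1$. For interior $j$ put
\[ b_j=\frac1{i_{j+1}-i_j}+\frac1{i_j-i_{j-1}}\in[4,2\kappa],\qquad m_j=b_j/\lambda_j . \]
The interior block $Q$ of the generator is symmetric and negative definite with respect to the weights $m_j$. Let $g(x,y)=x(1-y)-(x-y)^+\in[0,\frac14]$. The generator maps $g(\cdot,i_j)$ to $-m_j^{-1}\mathbf{1}_{\{i_j\}}$, so
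\begin{equation}\label{eqdynkin}
g(e_0,i_j)-\sum_k\pi_k\,g(i_k,i_j)=\frac1{m_j}\int_0^1\mathbb{P}(X_t=i_j)\,dt\le\frac{\lambda_j}4 .
\end{equation}
With $p$ in place of $\pi$, the left side is $\sum_kp_k(i_k-i_j)^+$ if $i_j\ge e_0$ and $\sum_kp_k(i_j-i_k)^+$ otherwise. In both cases it is at least $\kappa^{-2}$.

The matrix with entries $(e^{tQ})_{kj}/m_j$ is symmetric and positive definite. Its diagonal entries decrease in $t$ and have integrals $g(i_j,i_j)\le\frac14$ over $(0,\infty)$. At $t=1$ all its entries are therefore at most $\frac14$, and
\begin{equation}\label{eqpiup}
\pi_j\le m_j/4\le\kappa/(2\lambda_j).
\end{equation}
Since $\pi$ and $p$ have the same mass and mean, errors of at most $\kappa^{-4}$ at the interior states imply errors of at most $\kappa^{-3}$ at all states, and so give an $\epsilon$-calibration.

\begin{Lmm}\label{lmmbox}
Let $B=[\kappa^{-2},2\kappa^2]^{M-2}$, and let $\Gamma(\lambda)$ be the nearest point of $B$ to $(\lambda_j+\pi_j(\lambda)-p_j)_{j=2}^{M-1}$. If $\lambda\in B$ and $\|\Gamma(\lambda)-\lambda\|_\infty\le\eta\le\kappa^{-4}$, then $|\pi_j-p_j|\le\eta$ for all interior $j$. In particular, by Brouwer's theorem, $B$ contains an exact solution.
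\end{Lmm}

\paragraph{Proof} If $\pi_j>p_j+\eta$, then $\lambda_j\ge2\kappa^2-\eta$, and (\ref{eqpiup}) gives $\pi_j<1/\kappa\le p_j$, a contradiction. So $\pi_k\le p_k+\eta$ for all interior $k$. Now (\ref{eqdynkin}) gives $\lambda_j\ge4\kappa^{-2}-M\eta>\kappa^{-2}+\eta$ for every $j$. This excludes $\pi_j<p_j-\eta$. \qed

\paragraph{Proof of theorem~\ref{thmem}} By Duhamel's formula, $\|\pi(\lambda)-\pi(\lambda')\|_1\le2\|\lambda-\lambda'\|_\infty$. By scaling and squaring, $\pi(\lambda)$ can be computed in time polynomial in the input length and the number of digits required. Interpolate rounded values of $\Gamma$ linearly on the standard triangulation of a fine grid. This gives a Lipschitz map of $B$ to itself, exactly computable and within $\kappa^{-4}/2$ of $\Gamma$. Apply (P1) to it with $\eta=\kappa^{-4}/2$, and then lemma~\ref{lmmbox}. \qed

\paragraph{Proof of theorem~\ref{thalg}} Saff, Sch\"onhage and Varga~\cite{SSV} (see also~\cite{SV}) proved that there is $\rho<1$ such that, for each $K$, some real numbers $a_0,\dots,a_K$ satisfy
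\[ \sup_{x\ge0}\Big|e^{-x}-\sum_{r=0}^Ka_r(1+x/K)^{-r}\Big|=O(\rho^K). \]
The polynomial $\sum a_rs^r$ is bounded by a constant on $[0,1]$, so $\sum|a_r|\le e^{O(K)}$. Hence, with $K=O(\log\kappa)$, error $\kappa^{-9}$ is achieved by a vector $a$ from an explicit rational grid of size $e^{O(K^2)}$. What follows is run for each vector of that grid, and any output is tested by computing $\pi$. Consider a vector that achieves the error $\kappa^{-9}$.

Let $h^{(0)}$ be the initial law restricted to the interior, and let $h^{(r)}=h^{(0)}(I-Q/K)^{-r}$, the law at a Gamma time. For $\lambda\in B$ the ratios $m_j/m_k$ are at most $\kappa^5$, so the spectral theorem gives $|\pi_j-\sum_ra_rh^{(r)}_j|\le\kappa^{-6}$.

Now regard $\lambda\in B$ and $h^{(r)}_j\in[0,1]$, $1\le r\le K$, as independent unknowns, subject to
\[ \big|\big(h^{(r)}(I-Q/K)-h^{(r-1)}\big)_j\big|\le\zeta,\qquad\Big|\sum_ra_rh_j^{(r)}-p_j\Big|\le\kappa^{-5}, \]
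where $\zeta^{-1}=\kappa^6KM(1+\sum|a_r|)$. The exact solution of lemma~\ref{lmmbox}, rounded to a grid of mesh $\kappa^{-O(1)}$, satisfies these constraints. Conversely, $(I-Q/K)^{-1}$ is substochastic, so at any feasible point each $h^{(r)}$ is within $KM\zeta$, in $\ell^1$, of $h^{(0)}(I-Q/K)^{-r}$. It follows that $|\pi_j-p_j|\le\kappa^{-4}$ at interior states.

The unknowns with a given index $j$ take $\kappa^{O(K)}$ grid values, and each constraint involves only three consecutive indices. Dynamic programming in $j$ finds a feasible grid point in $\kappa^{O(K)}$ operations. \qed

\section{Circuits and layered networks}\label{secnet}

Write $\clip(u)=\max(-1,\min(1,u))$. A \emph{circuit} is acyclic and has two real inputs $z_1,z_2$ and two outputs $a_1,a_2$. Its gates are $u+v$ and $f(u)$, where $f$ belongs to a fixed finite family of continuous piecewise linear functions with rational data. An \emph{$\eta$-evaluation} assigns values to the nodes so that each gate is correct to within $\eta$.

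\begin{Lmm}\label{lmmcircuit}
There is a constant $\eta>0$ such that from a colouring one can construct, in polynomial time, a circuit with the following properties. If the inputs are $O(1)$, then so are all values in an $\eta$-evaluation. From any $\eta$-evaluation with $|z_j-\clip(a_j)|\le\frac1{10}$ for $j=1,2$, a trichromatic square can be found in polynomial time.
\end{Lmm}

\paragraph{Proof} Let $\psi$ equal $1$ on $[-\frac14,\frac14]$ and $-1$ outside $(-\frac12,\frac12)$, and be linear in between. For each input $z$ compute $y_1=z$ and $y_{i+1}=\psi(y_i)$, $i<m$. Call a string $b\in\{0,1\}^m$ \emph{compatible} if $b_i=1$ whenever $y_i>\frac14$ and $b_i=0$ whenever $y_i<-\frac14$. Strings represent integers by the reflected Gray code:
\[ [\emptyset]=0,\qquad[0b]=[b],\qquad[1b]=2^{|b|+1}-1-[b]. \]
If $|y_i|\le\frac14$, the later bits are forced to be $10\dots0$. So there is at most one such index $i$. There are at most two compatible strings, and if there are two, they represent consecutive integers. If $z\ge\frac12$ the only compatible integer is $2^m-1$, and if $z\le-\frac12$ it is $0$. For the two inputs together, the compatible grid points are corners of one unit square.

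Take $100$ disjoint intervals in $[-\frac14,\frac14]$. For each, apply to all $2m$ values $y_i$ the ramp which rises from $0$ to $1$ across the interval. For at least $98$ intervals the results are within $\eta$ of a pair of compatible strings. Feed each set of results to its own copy of the Boolean circuit for $\chi$. A NAND gate is realised as $f(u+v)$, where $f$ falls from $1$ to $0$ across $[\frac43,\frac53]$, so errors do not accumulate. Let each copy output $(1,0)$, $(0,1)$ or $(-1,-1)$ for the colours $1$, $2$, $3$, formed as differences of three indicator bits. Let $a$ be $z$ plus the average of the $100$ outputs. The boundedness assertion is clear. For small $\eta$, each coordinate of $a-z$ is within $\frac1{20}$ of that of a convex combination $h$ of the vectors attached to compatible points.

Suppose these points carry at most two colours. Then $|h_j|\ge\frac13$ for some $j$. Suppose $h_j\ge\frac13$. On the side of the grid where the $j$th coordinate is maximal, no vector has a positive $j$th component. Hence $z_j<\frac12$, and $\clip(a_j)-z_j\ge\frac13-\frac1{20}>\frac1{10}$, a contradiction. The case $h_j\le-\frac13$ is the same, using the opposite side. So the compatible points carry all three colours. \qed
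\vspace{3mm}

The random walk will perform operations of one special form. A \emph{network} has rows $(e_{t,1},\dots,e_{t,d_t})$, $0\le t\le T$. Layer $t$ leads from row $t$ to row $t+1$. It consists of a partition of $\{1,\dots,d_t\}$ into consecutive sets $I_1,\dots,I_{d_{t+1}}$ of size $0$, $1$ or $2$, of constants $\beta_l$, and of continuous non-decreasing piecewise linear functions $F_k$ with $F_k(0)=0$. The dependence of these on $t$ is suppressed. With $I_{d_{t+1}+1}=\emptyset$, the rule is
\begin{equation}\label{eqlayer}
e_{t+1,l}=\beta_l+\sum_{k\in I_l}\big(2e_{t,k}+F_k(e_{t,k})\big)-\mathbf{1}_{\{t\text{ even}\}}\sum_{k\in I_{l+1}}F_k(e_{t,k}).
\end{equation}

\paragraph{Notation} From now on, all constants implied by $O(\cdot)$ are absolute. The integer $C$ is a constant chosen large compared with them. The number $T$ is an odd multiple of $5$, made large compared with $C$ by padding. Put
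\[ P=(2T)^C,\quad U=P^4,\quad W=P^5,\quad L=9\log P,\quad t_1=T/5,\quad t_2=3T/5, \]
and note that $\log T\le L/C$. For $j=1,2$ let
\[ \varphi_j(s)=\frac{j}{j+1-s}-\frac{j}{j+1}. \]

\begin{Lmm}\label{lmmnet}
From a colouring one can compute in polynomial time a number $T$, polynomially bounded in the size of the colouring, and a network with the following properties.
\begin{enumerate}
\item[(a)] $d_0=0$, $d_t\le T$, $d_{T-1}=2$, $d_T=4$ and $\beta_l=O(U)$. Each $F_k$ is $O(W)$ on $[-W,W]$ and has Lipschitz constant $O(P^2\log P)$. The first entry of row $T$, and the last entries $\xi_1,\xi_2$ of rows $t_1,t_2$, have $I_l=\emptyset$ and $\beta_l=0$.
\item[(b)] Suppose rows $0,\dots,t$ obey (\ref{eqlayer}) with errors $O(P^3\log P)$. Then for $j\le t$ one has $|e_{j,k}|\le W$. Moreover $e_{j,k}=O(U)$ if $j<T$, and $F_k(e_{j,k})=O(U)$ if $j<T-1$.
\item[(c)] Suppose that all rows obey (\ref{eqlayer}) with such errors, and that
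\begin{equation}\label{eqloop}
LP^3\xi_i=\sum_{j=1}^2\varphi_j(t_i/T)\,e_{T,2j}+O(W/C),\qquad i=1,2.
\end{equation}
Then a trichromatic square can be found in polynomial time from the entries, even if they are known only up to $O(1)$.
\end{enumerate}
\end{Lmm}

\paragraph{Proof} In an even layer, each entry $e$ is either \emph{passed} or \emph{split}. Passing uses a singleton with $F=0$ and gives $2e$. Splitting uses an empty set followed by a singleton, and gives $(-F(e),2e+F(e))$. Operations on different entries do not interfere. Except in the last layer, splitting uses $F(e)=e$ and gives $(-e,3e)$.

An even layer followed by an odd one can perform the following operations side by side:
\[ e\mapsto(-2e,6e),\qquad(e,e')\mapsto4(e+e'),\qquad e\mapsto Uf(e/U). \]
The first two use $F=0$ in the odd layer. For the third, split $e$ and put both results in one set $I_l$, with $\beta_l=Uf(0)$ and the functions
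\[ s\mapsto\nu s,\qquad s\mapsto Uf\big(s/(3U)\big)-Uf(0)+(\nu-4)s/3 . \]
These are non-decreasing if the constant $\nu$ exceeds the Lipschitz constant of $f$ by $4$.

So, in units of $U$, a bounded number of layers can keep, scale or copy an entry, add two neighbours, or apply a gate. An entry is discarded by scaling it to zero and adding it to a neighbour. Neighbours are exchanged by
\[ (u,v)\mapsto(u,u,v,v)\mapsto(u,u+v,v)\mapsto(u,u+v,u+v,v)\mapsto(v,u). \]
Hence any circuit can be laid out in polynomially many rows of polynomial length. Keeping, copying and exchanging reproduce their arguments exactly, so the errors made in transport only add up. Errors $O(P^3\log P)$ in (\ref{eqlayer}) thus give an evaluation with error $O(TP^{-1}\log P)<\eta$.

The network is as follows. Rows before $t_1$ are empty. The entry $\xi_i$ is created at the end of the odd row $t_i$ by an empty set, so that $\xi_i=O(P^3\log P)$. The next layer treats it as a singleton with $F(e)=U\clip(e/\omega)$, where $\omega$ is an integer within $1$ of $P^2/(2L)$. In units of $U$ the result is $\clip(\xi_i/\omega)+O(P^{-1}\log P)$. The first result is kept until the second is available. The pair is then multiplied by the inverse of
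\[ \big(\varphi_j(t_i/T)\big)_{i,j}=\begin{pmatrix}1/18&1/21\\3/14&1/6\end{pmatrix} \]
and used as the input $z$ of the circuit of lemma~\ref{lmmcircuit}. Choose $T$ so large that this fits, and so that row $T-1$ holds the outputs $(Ua_1,Ua_2)$. The last layer splits both with $F(e)=\frac W2\clip(e/U)$. Then $e_{T,2j}$ and $-e_{T,2j-1}$ both equal $\frac W2\clip(a_j)+O(U)$. This gives (a) and (b).

Under (\ref{eqloop}), $\xi_i/\omega=\sum_j\varphi_j(t_i/T)\clip(a_j)+O(1/C)$, and the sum lies in $[-1,1]$. Hence $z_j=\clip(a_j)+O(1/C)$, and lemma~\ref{lmmcircuit} gives (c). Changing the entries by $O(1)$ preserves the hypotheses. \qed

\section{Targets with traps and the reduced equations}\label{secreduced}

Put $H=P^{60}$ and $\Lambda=P^{200}$.

\begin{Defn}\label{defpattern}
A \emph{pattern} consists of \emph{sites} $0,\dots,n$ with $n\le P^{56}$, a set of sites called \emph{traps}, which contains $0$, and the following integers.
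\begin{enumerate}
\item For each trap $y$, a \emph{level} $c_y\le P^{21}$, strictly increasing in $y$ with $c_0=0$, and a number $k_y$ with $|k_y|\le P^{57}$.
\item For each site $x$, an \emph{offset} $r_x$, with $r_0=0$ and $1\le r_x\le P^{50}$ for $x\ge1$.
\end{enumerate}
If $x$ is not a trap and $y$ is the last trap below $x$, it is required that $r_x\ge r_y+1$, and $c_x$ denotes $c_y$.
\end{Defn}

\begin{Lmm}\label{lmmreduced}
From a pattern one can compute, in time $P^{O(1)}$, a rational pair $(S,p)$ whose interior states are labelled by the sites and which has the following property. Write any $P^{-150}$-calibration as $(H(\Lambda+V_x))_{x=0}^n$, and call a trap $y$ \emph{active} if $V_y\le c_y+\frac12$. Then there are a non-decreasing sequence $\theta_x$ and \emph{weights} $w_{x,y}>0$, for active $y\le x$, such that
\begin{enumerate}
\item[(a)] $V_x\ge c_x-1/P$ and $V_x=O(P^{50})$; if $y$ is active and $i>y$, then $V_i-V_y\ge\frac13$;
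\item[(b)] $V_x=\theta_x+r_x+O(P^{-100})$, and, with sums over active traps $y\le x$,
\[ \sum_yw_{x,y}=1+O(P^{-200}),\qquad\theta_x=\sum_yw_{x,y}V_y+O(P^{-100}); \]
\item[(c)] $\displaystyle\log w_{x,y}=k_y-H(V_y-c_y)-\sum_{i>y}\log(V_i-V_y)+\sum_{y<i\le x}\log\frac{r_i}{V_i-V_y}+O(1)$.
\end{enumerate}
\end{Lmm}

\paragraph{Proof. Part 1: the target.} Label the absorbing states $-1$ and $n+1$. Any probabilities $q_x\in(0,1)$ for the steps $x\to x-1$ are realised by a grid $S$ in which the gap above $x$ is $q_x/(1-q_x)$ times the gap below. Let $q=P^{-1000}$, and take $q_x=q$ unless $x$ is a trap other than $0$. For $0\le x\le n$ put
\[ p_x=p_0\prod_{i=1}^x\frac{\Lambda}{r_i},\qquad J_x=\prod_{i>x}q_i,\qquad K_x=\frac{J_x\Lambda^{n-x}e^{-\Lambda H}}{p_x}. \]
Choose $p_0$, and then the remaining $q_y$ from the top down, as powers of $2$ such that
\[ |\log K_y-Hc_y-k_y|\le1\qquad\text{for every trap }y. \]
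Here $p_0$ adjusts the last trap, and $q_y$ adjusts the trap $y'$ preceding $y$. Then
\[ \log q_y=-H(c_y-c_{y'})+O(P^{57}), \]
so $q_y\le q$. Also $\log K_x=Hc_x+O(P^{57})$ for every site. All these rationals have $P^{O(1)}$ digits.

Let $\alpha_x$ be the probability of absorption at $-1$ from $x$, an affine function of position. Put $p_{-1}=\alpha_n-\sum_{x=0}^np_x\alpha_x$ and give the remaining mass to $n+1$. Since $J_x\alpha_x\le\alpha_n\le q$ and $p_x\le J_xe^{-\Lambda H/2}$, both masses are positive. The mean of $\alpha$ under $p$ is $\alpha_n$, so the walk starts at site $n$.

\paragraph{Part 2: a priori bounds.} Slow the walk down by the factor $H$. Its intensities are then $\lambda_x=\Lambda+V_x$, and its law $\pi_x(t)$ satisfies $\pi_x(H)=p_x(1+O(P^{-150}))$. Define $\theta_x=-\pi_x'(H)/\pi_x(H)-\Lambda$.

The transition function $\mathcal{P}_t$ of a birth and death process has non-negative $2\times2$ minors (Karlin and McGregor~\cite{KM}). So $\mathcal{P}_H(i,x)/\mathcal{P}_H(n,x)$ is non-increasing in $x$ for each site $i$. Summing against $\mathcal{P}_s(n,i)$ shows that $\pi_x(H+s)/\pi_x(H)$ is non-increasing in $x$. Hence $\theta_x$ is non-decreasing.

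By reversibility $\pi_n(t)$ is a mixture of exponentials, so it is log-convex, and $\pi_n(0)=1$. Therefore $\Lambda+\theta_n\le-H^{-1}\log\pi_n(H)$, which gives $\theta_n\le P^{22}$. The forward equation at time $H$ reads
\begin{equation}\label{eqforward}
\lambda_x=\Lambda+\theta_x+(1-q_{x-1})\lambda_{x-1}\frac{\pi_{x-1}}{\pi_x}+q_{x+1}\lambda_{x+1}\frac{\pi_{x+1}}{\pi_x},
\end{equation}
where terms from absorbing states are omitted. At a site of maximal intensity this gives $\lambda_{\max}\le\Lambda+P^{22}+3P^{50}\lambda_{\max}/\Lambda$. So $V_x\le5P^{50}$ for all $x$.

The probability that the walk has followed exactly the path $x_0,\dots,x_k$ by time $t$ is the product of three factors: $e^{-\Lambda t}$, the product of the $k$ jump rates, and the convolution $E(t)$ of the $k+1$ functions $e^{-V_{x_i}t}$ on $[0,\infty)$.

The lower bound in (a) follows by downward induction on $x$. Assume it above $x$, and consider the direct path from $n$ to $x$, with each holding time above $x$ at most $1/(n\Lambda)$. This gives
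\[ 2\ge\pi_x(H)/p_x\ge K_x\exp\big(-HV_x-O(n\log P)\big), \]
so $V_x\ge c_x-O(P^{-3})$. Now $\lambda_x=\Lambda(1+O(P^{-150}))$ for every $x$, and (\ref{eqforward}) yields the first assertion of (b). If $x$ is not a trap and $y$ is the last trap below it, monotonicity of $\theta$ gives $V_x\ge V_y+1-O(P^{-100})$. Thus
\begin{equation}\label{eqsep}
V_i\ge c_y+1-2/P\qquad\text{if }i>y,\text{ or if }i=y\text{ is not a trap.}
\end{equation}
This completes (a).

\paragraph{Part 3: the paths that matter.} Call a path \emph{simple} if it descends from $n$ to a site $y$ and then ascends to $x\ge y$. Let $w_{x,y}$ be its probability at time $H$ divided by $\pi_x(H)$, and let $E_{x,y}$ be its convolution. Then
\begin{equation}\label{eqw}
w_{x,y}=(1+O(P^{-90}))\,K_y\,E_{x,y}(H)\prod_{y<i\le x}r_i .
\end{equation}

Any other path from $n$ to $x$ with minimum $y$ has $j\ge1$ extra steps in each direction. It is determined by the positions of its upward steps before the first visit to $y$ and its downward steps after it. These steps number $j$, so there are at most $\binom{2n+2j}{j}\le(6n+6)^j$ such paths. The extra factors of its convolution repeat factors of $E_{x,y}$. Since $e^{-vt}*e^{-vt}=te^{-vt}$, each repetition multiplies $E(H)$ by at most $H$. The probability of the path is therefore at most $(4q\Lambda^2H^2)^j$ times that of the simple path.

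Writing the convolution of a path with $k$ jumps as $t^k$ times an integral over a fixed simplex shows that $|E'(H)/E(H)|\le\max|V_i|+k/H$. Now $\theta_x$ is the average of $-E'(H)/E(H)$ over all paths to $x$, weighted by their probabilities. So the paths that are not simple contribute $O(P^{-300})$, both to the total weight and to $\theta_x$.

If $y$ is not an active trap, (\ref{eqsep}) gives $V_i\ge c_y+\frac12$ for all $i\ge y$. Then $E_{x,y}(H)\le H^{2n}e^{-H(c_y+1/2)}$ and $w_{x,y}\le e^{-H/3}$. If $y$ is active, then
\[ E_{x,y}(t)=e^{-V_yt}\,\mathbb{P}(\Sigma\le t)\prod_{i>y}(V_i-V_y)^{-1}\prod_{y<i\le x}(V_i-V_y)^{-1}, \]
where $\Sigma$ is a sum of at most $2n$ independent exponential variables with rates $V_i-V_y\ge\frac13$. By Markov's inequality $\mathbb{P}(\Sigma>H)\le4^ne^{-H/6}$. The density of $\Sigma$ at $H$ is at most any one of the rates times this probability. So $-E_{x,y}'(H)/E_{x,y}(H)=V_y+O(e^{-H/7})$. This proves (b), and (c) follows from (\ref{eqw}). \qed

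\section{Proof of theorem~\ref{thhard}}\label{sechard}

\paragraph{Description} By lemma~\ref{lmmreduced}(b), $V_x-r_x$ is essentially the value $V_y$ of the trap with the largest weight at $x$. As $x$ increases, the traps take the lead one after another. They will be grouped into generations, one for each row of the network. An entry of the row is the displacement of a change of lead from its nominal position. This displacement alters the intensities near that position, and so, by (c), the weights of the next generation. Between generations there is a relay, which absorbs any common error in the weights. The last generation alters the weights of all earlier ones, and the response of the relays provides the feedback (\ref{eqloop}).

\subsection{The pattern}

Take the network of lemma~\ref{lmmnet} and put
\[ R=P^6,\quad D=P^{11},\quad\Delta=P^{20},\quad N=P^{50},\quad G_t=\begin{cases}1&t\text{ even}\\P^8&t\text{ odd.}\end{cases} \]
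Thus $L=\log(\Delta/D)$. \emph{Generation} $t$ consists of traps $(t,k)$, $0\le k\le d_t$, with levels $t\Delta+kG_t$. Site $0$ is the trap $(0,0)$. The other sites form consecutive blocks
\[ Z_0,\ Y_1,\ Z_1,\ Y_2,\ \dots,\ Y_T,\ Z_T . \]

\begin{enumerate}
\item The \emph{relay} $Y_t$ consists of $R$ sites of offset $\Delta+D$. Its last site is $x_t$; also $x_0=0$.

\item The \emph{zone} $Z_t$ contains \emph{windows} $(t,1),\dots,(t,d_t)$, in this order. A window has $4Wr/G_t$ sites of a common offset $r$, called \emph{carriers}. In window $(T,2j)$, $j=1,2$, the offset is $r=jT\Delta$ and the carriers are called \emph{emitters}. In all other windows $r=N$ and the carriers are called \emph{far}. The \emph{clock} $\tau_k(x)$ of window $(t,k)$ equals $-2W$ just before the window. It increases by $G_t/r_x$ at each carrier $x$ of $Z_t$ and is unchanged at other sites. So it equals $2W$ at the end of the window, and $\tau_{k+1}=\tau_k-4W$.

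\item For $t<T$, the zone $Z_t$ also contains generation $t+1$. It begins with the trap $(t+1,0)$. For $l\ge1$, the windows $(t,k)$ with $k\in I_l$ lie between the traps $(t+1,l-1)$ and $(t+1,l)$.

\item For $t<T$, \emph{gate sites} are inserted among the carriers of window $(t,k)$. Let $y$ be the last trap before the window, and let the window be the $j$th after $y$, where $j\in\{1,2\}$. The gate sites have offset $r_y+G_t$ and integer clock values in $(-W,W]$. They are placed so that, for each integer $e\in[-W,W]$,
\begin{equation}\label{eqgates}
2\log(1+1/j)\cdot\#\{\text{gate sites with }-e<\tau_k\le0\}=F_k(e)+O(1).
\end{equation}
For $e<0$ the count means minus the number with $0<\tau_k\le-e$. This is possible since $F_k$ is non-decreasing, and it takes $O(W)$ sites.

\item The zone $Z_T$ begins with one further trap, the \emph{guard}, of level $T\Delta+5P^8$. It is counted as generation $T+1$.
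\end{enumerate}

Each trap $y$ other than the guard has a \emph{switching site} $s_y$. For $y=0$ it is $0$. For $y=(t,0)$, $t\ge1$, it is site number $3R/4$ of $Y_t$. For $y=(t,k)$, $k\ge1$, it is the last site of $Z_t$ with $\tau_k\le0$. The \emph{nominal leader} at $x\ge1$ is the last trap with $s_y<x$. Let $\ell_x$ be its level, and $\ell_0=0$. Give each trap the offset $r_y=c_y-\ell_y$, and define nominal values
\[ \bar V_x=\ell_x+r_x . \]
All sites other than $0$, the guard and the carriers have offset $\Delta+O(D)$. The offset condition of definition~\ref{defpattern} holds, and $\bar V_i-c_y\ge1$ for every trap $y$ and $i>y$.

Define nominal logarithmic weights $A_{x,y}$, $x\ge y$, by
\[ A_{x,y}-A_{x-1,y}=\log\frac{r_x}{r_x+\ell_x-c_y},\qquad A_{s_y,y}=0 . \]
For the guard, the normalisation is $A_{y,y}=-RL$ instead. Note that $A_{x,y}$ increases up to $s_y$ and stays at $0$ while $y$ is the nominal leader. For $y=(t+1,l)$ let $B_y=\beta_1+\dots+\beta_l$, with the constants of layer $t$. Let $B_y=0$ for $y=0$ and for the guard. Choose integers $k_y$ so that the right side of lemma~\ref{lmmreduced}(c), evaluated at $V=\bar V$, is $A_{x,y}+B_y+O(1)$.

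This is a pattern, computable in time $P^{O(1)}$, with $P^{55}\le n\le P^{56}$. In particular $M^{-3}\le P^{-150}$.

\subsection{Estimates valid for every calibration}

Fix an $M^{-3}$-calibration of the target given by lemma~\ref{lmmreduced}. By (b) at $x=0$, the trap $0$ is active. Put
\[ u_x=V_x-V_0-\bar V_x=\theta_x-V_0-\ell_x+O(P^{-100}), \]
so that $|u_y|\le1$ at active traps. For active $y$ and $i>y$ put
\[ \delta_{i,y}=\log\frac{V_i-V_y}{\bar V_i-c_y}=\log\Big(1+\frac{u_i-u_y}{\bar V_i-c_y}\Big). \]
By (a), $\delta_{i,y}=O(\log P)$ always. By (c),
\begin{equation}\label{eqdev}
\log w_{x,y}=A_{x,y}+B_y-HV_0-Hu_y-\sum_{i>y}\delta_{i,y}-\sum_{y<i\le x}\delta_{i,y}+O(1).
\end{equation}
Also by (c), for active $y<y'\le x<x'$,
\begin{equation}\label{eqmono}
\log\frac{w_{x',y'}}{w_{x',y}}-\log\frac{w_{x,y'}}{w_{x,y}}=\sum_{x<i\le x'}\log\frac{V_i-V_y}{V_i-V_{y'}}+O(1).
\end{equation}
The terms of this sum are positive. So a trap that is negligible compared with a higher one remains so.

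The first site $y$ of $Z_t$ is a trap with $\ell_y=t\Delta$, and $V_y\ge c_y-1/P$. Monotonicity of $\theta$ and (b) therefore give
\begin{equation}\label{eqtheta}
t\Delta-1\le\theta_x\le(t+1)\Delta+D\quad(x\in Z_t\cup Y_{t+1},\ t<T),\qquad\theta_x=T\Delta+O(P^8)\quad(x\in Z_T).
\end{equation}
These crude bounds control the influence of the sites that the induction has not yet reached.

\paragraph{Far carriers.} Here $\delta_{i,y}=(u_i-u_y)/N+O(P^{-58})$, and there are $O(T^2WN)$ such sites. Let
\[ \Psi_x=\sum_{\text{far }i\le x}u_i/N . \]
The sum of $\delta_{i,y}$ over the far carriers of an interval is the increment of $\Psi$ over it, up to $O(T^2W|u_y|+1)$.

\paragraph{Other sites.} Let $y$ be an active trap of generation $t\le T$. Let $\Phi_t$ be the sum of $\delta_{i,y}$ over all sites, other than far carriers, from the beginning of $Z_t$ onwards.

For $t\le j<T$ there are at most $2R$ such sites in $Z_j\cup Y_{j+1}$. By (\ref{eqtheta}), both $V_i$ and $\bar V_i$ lie within $O(D)$ of $[(j+1)\Delta,(j+2)\Delta]$ there, so
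\begin{equation}\label{eqdecay}
\delta_{i,y}=O\big(1/(j+1-t)\big).
\end{equation}
There are $O(WT\Delta/P^8)$ emitters, each with $\delta_{i,y}=O(P^8/(T\Delta))$. The guard contributes $O(\log P)$. Hence
\begin{equation}\label{eqphi}
\Phi_t=O(R\log T).
\end{equation}
If $y'$ is another active trap of generation $t$, then over the same sites
\begin{equation}\label{eqsame}
\sum_i|\delta_{i,y}-\delta_{i,y'}|=O(\log P).
\end{equation}
Indeed, each of the $O(TR)$ sites before $Z_T$ contributes $O(TP^8/\Delta)$. Each emitter contributes $O(1/(T\Delta)+P^{16}/(T\Delta^2))$. Only the guard contributes more than a total of $O(1)$. So $\Phi_t$ does not depend on the choice of $y$, up to $O(\log P)$.

\paragraph{The local equation.} At $x=y=0$, equation (\ref{eqdev}) gives $HV_0+\Psi_n+\Phi_0=O(1)$. Use this to eliminate $V_0$. For an active trap $y$ of generation $t+1$ and $y\le x\in Z_t\cup Y_{t+1}$, the result is
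\begin{equation}\label{eqlocal}
\begin{split}
\log w_{x,y}={}&A_{x,y}+B_y-Hu_y+2\Psi_y-\Psi_x+\Phi_0-\Phi_{t+1}\\
&-{\sum_{i>y}}'\delta_{i,y}-{\sum_{y<i\le x}}'\delta_{i,y}+O(T^2W|u_y|+\log P).
\end{split}
\end{equation}
A prime restricts a sum to the sites of $Z_t\cup Y_{t+1}$ that are not far carriers. For $t=T$, take $Y_{T+1}=\emptyset$ and $\Phi_{T+1}=0$. The far carriers above $x$, whose total effect could be very large, have cancelled.

\subsection{Every calibration evaluates the network}

When the traps of generation $t$ are active, define
\[ e_{t,k}=\big(\log w_{x_t,(t,k)}-A_{x_t,(t,k)}\big)-\big(\log w_{x_t,(t,k-1)}-A_{x_t,(t,k-1)}\big),\qquad1\le k\le d_t . \]

\begin{Lmm}\label{lmmind}
For $t=0,\dots,T$ the following hold.
\begin{enumerate}
\item[(i)] The traps $y$ of generation $t$ are active, and $|u_y|\le tP^{-99}$.
\item[(ii)] At $x_t$, the earlier generations have total weight $O(e^{-P})$.
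\item[(iii)] If $t\ge1$, there is $\sigma_t$ with $|\sigma_t|\le R$ such that each $e_{t,l}$ is obtained from row $t-1$ by (\ref{eqlayer}), with the additional term
\[ -2\sigma_tG_t/D+O\big(P(1+\mathrm{Lip})\big). \]
Here $\mathrm{Lip}$ is the largest Lipschitz constant of the functions $F_k$ in the formula for that entry, and is $0$ if there are none.
\end{enumerate}
\end{Lmm}

\paragraph{Proof} The case $t=0$ is clear. Assume the assertions up to $t$. The additional terms in (iii) are $O(P^3\log P)$, so lemma~\ref{lmmnet}(b) gives $|e_{j,k}|\le W$ for $j\le t$. Parts 1 and 2 below describe the zone $Z_t$. They apply also when $t=T$, and their conclusions are available for all earlier zones.

\paragraph{Part 1: the order within generation $t$.} By (ii) and (\ref{eqmono}), the earlier generations have total weight $O(Te^{-P})$ at all sites after $x_t$.

The difference $A_{x,(t,k)}-A_{x,(t,k-1)}$ vanishes at $s_{(t,k)}$. Its increment is $(G_t/r_x)(1+O(P^8/\Delta))$ at a carrier of $Z_t$, $O(1)$ at the guard, and $O(P^8/\Delta)$ at the $O(TW)$ other sites of $Z_t$. So it equals $\tau_k(x)+O(1)$. By (\ref{eqdev}), (i) and (\ref{eqsame}),
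\begin{equation}\label{eqclock}
\log\frac{w_{x,(t,k)}}{w_{x,(t,k-1)}}=\tau_k(x)+e_{t,k}+O(\log P),\qquad x\in Z_t\cup\{x_t\}.
\end{equation}
Call $x$ \emph{transitional} if $|\tau_k(x)+e_{t,k}|\le2P$ for some $k$. The numbers $\tau_k(x)+e_{t,k}$ decrease in $k$, in steps of at least $2W$. At a site that is not transitional, let $k(x)$ be the number of them that are positive. The \emph{leader} $(t,k(x))$ outweighs every other trap of its generation by a factor $e^P$.

Outside the windows no site is transitional, and the leader is the nominal one. This applies to each trap $y$ of generation $t+1$. Active traps of that generation have larger values of $V$ than the leader. So (b) gives
\begin{equation}\label{equlow}
u_y\ge-(t+1)P^{-99}.
\end{equation}

\paragraph{Part 2: generation $t+1$ is negligible in $Z_t$.} Suppose that $x$ is the first site of $Z_t$ at which an active trap $y$ of generation $t+1$ has $w_{x,y}>e^{-P}$. By (\ref{eqclock}) and (b), $u_i=O(G_t)$ at the sites $i<x$ of $Z_t$. Also $u_x/N=O(1)$. So each window up to $x$, including those of earlier zones, contributes $O(W)$ to $\Psi$. Thus $\Psi_x$ and $\Psi_y$ are $O(T^2W)$.

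Apply (\ref{eqlocal}), first for $t<T$. By (\ref{equlow}), $-Hu_y\le1$. The traps and gate sites of $Z_t$ contribute $O(TW\log P)$. Each of the first $3R/4$ sites of $Y_{t+1}$ increases $A_{\cdot,y}$ by $L+O(1)$, so
\[ A_{x,y}\le-\tfrac34RL+O(R). \]
By (\ref{eqtheta}), $V_i-V_y\ge D/2$ on $Y_{t+1}$. So $\delta_{i,y}\ge-O(1)$ on its first $3R/4$ sites, and $\delta_{i,y}\ge-L-O(1)$ on the others. The relay occurs only in the first primed sum. With (\ref{eqphi}),
\[ \log w_{x,y}\le-\tfrac12RL+O(R\log T)<-P, \]
since $\log T\le L/C$. This is a contradiction. For $t=T$ one has $A_{x,y}=-RL+O(W)$, the primed sums are $O(W)$, and the contradiction is the same.

So throughout $Z_t$, the value of $\theta_x$ is determined by generation $t$. In particular $|u_y|\le(t+1)P^{-99}$ for the traps of generation $t+1$. Equation (\ref{eqdev}) at $x=y=0$ gives $V_0=O(n\log P/H)=O(P^{-3})$, so these traps are active. This is (i) for $t+1$.

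Moreover, at a site of window $(t,k)$ that is not transitional, up to $O(P^{-98})$,
\begin{equation}\label{equ}
u_x=\begin{cases}G_t&\text{if }-e_{t,k}<\tau_k(x)\le0,\\-G_t&\text{if }0<\tau_k(x)\le-e_{t,k},\\0&\text{otherwise.}\end{cases}
\end{equation}
At a transitional site, $\theta_x-V_0$ lies between the levels of $(t,k-1)$ and $(t,k)$, up to the same error. Summing over the carriers of the window gives
\begin{equation}\label{eqwindow}
\sum u_i/r_i=e_{t,k}+O(P).
\end{equation}

\paragraph{Part 3: the relay.} Let $t<T$. By (\ref{eqmono}), on $Y_{t+1}$ all traps below $(t,d_t)$ are negligible compared with $(t,d_t)$. Let $\rho_x$ be the logarithm of the ratio of the total weight of generation $t+1$ to the weight of $(t,d_t)$. By (\ref{eqtheta}), the relevant terms in (\ref{eqmono}) are at least $\frac12$ on the relay. So $\rho_{x'}-\rho_x\ge\frac12(x'-x)-O(1)$ there.

Let $x^*$ be the first site of the relay with $\rho_x\ge0$, or $x_{t+1}+1$ if there is none. Put
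\[ \sigma_{t+1}=s_{(t+1,0)}-x^* . \]
Call a relay site \emph{low} if $x\le x^*-4P$ and \emph{high} if $x\ge x^*+4P$. At a low site, $\rho_x\le-P$ and $\theta_x=V_{(t,d_t)}+O(P^{-100})$. At a high site, $\rho_x\ge P$ and $\theta_x=(t+1)\Delta+O(TP^8)$. Nominally, the sites up to $s_{(t+1,0)}$ are low and the rest are high.

Let $y$ belong to generation $t+1$. Then $V_i-V_y$ is $D+O(TP^8)$ at a low site and $\Delta+D+O(TP^8)$ at a high site. The same holds for $\bar V_i-c_y$, according to the nominal state. Allowing $O(\log P)$ for each of the $O(P)$ remaining sites gives
\begin{equation}\label{eqrelay}
\sum_{i\in Y_{t+1}}\delta_{i,y}=\sigma_{t+1}L+O(TP^3).
\end{equation}
For consecutive traps $y'<y$ of generation $t+1$, the quantity $\log\frac{V_i-V_{y'}}{V_i-V_y}$ is $(G_{t+1}/D)(1+O(TP^{-3}))$ at a low site, $O(P^8/\Delta)$ at a high site, and $O(P^{-3})$ at any site of the relay. The same holds nominally. Hence
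\begin{equation}\label{eqslope}
\sum_{i\in Y_{t+1}}(\delta_{i,y}-\delta_{i,y'})=\sigma_{t+1}G_{t+1}/D+O(T).
\end{equation}

Suppose $\sigma_{t+1}\le-R/8$. Take $y=(t+1,0)$ and $x=s_y$ in (\ref{eqlocal}). Then $A_{x,y}=B_y=0$, and all relay sites up to $x$ are low, as they are nominally. By (\ref{eqrelay}),
\[ \log w_{x,y}\ge RL/8-O(R\log T)>1, \]
contradicting (b). So $\sigma_{t+1}>-R/8$ and the site $x_{t+1}$ is high. This gives (ii) for $t+1$.

\paragraph{Part 4: the new row.} Let $y'=(t+1,l-1)$ and $y=(t+1,l)$. At $x=x_{t+1}$ the two primed sums in (\ref{eqlocal}) coincide. Subtracting the equations for $y$ and $y'$,
\[ e_{t+1,l}=\beta_l+2(\Psi_y-\Psi_{y'})+2{\sum_{i>y'}}'\delta_{i,y'}-2{\sum_{i>y}}'\delta_{i,y}+O(\log P). \]
By (\ref{eqwindow}), the second term is $2\sum_{k\in I_l}e_{t,k}+O(P)$. The traps contribute $O(1)$ to the sums, by (i). The relay contributes $-2\sigma_{t+1}G_{t+1}/D+O(T)$, by (\ref{eqslope}).

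It remains to treat the gate sites. Let window $(t,k)$ be the $j$th after the last preceding trap $\hat y$. At its gate sites, $V_i-V_{\hat y}$ is $jG_t$ before the change of lead and $(j+1)G_t$ after it, up to $O(P^{-98})$. At the $O(P(1+\mathrm{Lip}\,F_k))$ transitional ones it lies in between. By (\ref{eqgates}) and (\ref{equ}), these gate sites give
\[ 2\sum_i\delta_{i,\hat y}=F_k(e_{t,k})+O\big(P(1+\mathrm{Lip}\,F_k)\big). \]
The windows with $k\in I_l$ have $\hat y=y'$ and lie below $y$. They contribute $\sum_{k\in I_l}F_k(e_{t,k})$. For the $O(TW)$ gate sites above $y$ there are two cases.

If $t$ is odd, then $V_i-V_y\ge P^8/2$ while $V_y-V_{y'}\le2$, and likewise nominally. So $\delta_{i,y}-\delta_{i,y'}=O(P^{-8})$, and these sites cancel up to $O(1)$.

If $t$ is even, then $u_i=O(1)$, while the levels of generation $t+1$ are $P^8$ apart. So $\delta_{i,\cdot}=O(P^{-8})$ for every trap of that generation except the last one before $i$. Up to $O(1)$, only the windows with $k\in I_{l+1}$ contribute, and they give $-\sum_{k\in I_{l+1}}F_k(e_{t,k})$.

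This proves (iii) for $t+1$. \qed

\subsection{Closing the loop}

By lemmas~\ref{lmmind} and~\ref{lmmnet}(b), all entries before row $T$ are $O(U)$. So (\ref{eqwindow}) gives $\Psi_x=O(T^2U)$ for $x\le x_T$.

Apply (\ref{eqlocal}) with $y=(t,0)$ and $x=x_t$, where $1\le t\le T$. By (ii) and (\ref{eqclock}) the left side is $O(1)$. Also $A_{x,y}=B_y=0$. If $t<T$, each window of $Z_{t-1}$ has $O(U)$ gate sites that are transitional or out of their nominal state, because $F_k(e_{t-1,k})=O(U)$. These contribute $O(TU)$ in all. If $t=T$, the layer is even and $I_1=\emptyset$, so the gate sites contribute $O(1)$. With (\ref{eqrelay}),
\begin{equation}\label{eqsigma}
2L\sigma_t=\Phi_0-\Phi_t+O(T^2U).
\end{equation}

The sum $\Phi_t$ can now be evaluated. Let $\sigma^*=\max_j|\sigma_j|$. The traps and gate sites before $Z_T$, and the low or high relay sites that are in their nominal state, have $u_i=O(TP^8)$. They contribute $O(1)$ in total. By (\ref{eqdecay}), the other relay sites contribute $O((\sigma^*+P)\log T)$. The guard contributes $O(\log P)$. At an emitter of window $(T,2j)$,
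\[ \bar V_i-c_y=(jT+T-t)\Delta+O(TP^8). \]
So by (\ref{eqwindow}), this window contributes $e_{T,2j}\,j/(j+1-t/T)+O(P)$. Substituting in (\ref{eqsigma}),
\[ 2L\sigma_t=-\sum_{j=1}^2\varphi_j(t/T)\,e_{T,2j}+O(\sigma^*\log T+T^2U). \]
Since $\log T\le L/C$, taking the maximum over $t$ shows that $\sigma^*=O(W/L)$. The error term is therefore $O(W/C)$.

The entry $\xi_i$ is the last of the odd row $t_i$ and has $I_l=\emptyset$ and $\beta_l=0$. By lemma~\ref{lmmind}(iii), $\xi_i=-2\sigma_{t_i}P^{-3}+O(P)$. Together with the last display, this is (\ref{eqloop}).

\paragraph{Proof of theorem~\ref{thhard} (concluded)} Given a colouring, construct the network, the pattern and the target $(S,p)$. Since $C$ is constant, this takes polynomial time. Given any rational $M^{-3}$-calibration, compute the numbers $e_{t,k}$ up to $O(1)$ from the formula of lemma~\ref{lmmreduced}(c). They satisfy the hypotheses of lemma~\ref{lmmnet}(c), which yields a trichromatic square in polynomial time. By (P2), \textsc{Calibration} is PPAD-hard. \qed

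\section{Conclusion}

For finitely supported laws, the existence theorem of \cite{N1,EHJT} has the same computational content as Brouwer's theorem. A polynomial time calibration procedure valid for all such laws, whether a formula, an iteration or a convex programme, would also compute Nash equilibria in polynomial time.

The lower bound concerns the worst case. Its targets have exponentially small atoms on very uneven grids, and it does not say that smiles observed in markets are hard to fit. Theorem~\ref{thalg} shows that some such feature is needed: instances with polynomially bounded condition number can be solved in quasi-polynomial time. Whether they can be solved in polynomial time remains open.

\end{document}
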